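# Scattering below the ground state for the focusing NLS with persistent multiplicative noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the focusing intercritical stochastic NLS with data in the scattering region below the ground state, Millet and Roudenko proved existence with positive probability up to a time of order $\varepsilon^{-2}$, where $\varepsilon$ is the noise strength. We prove that, for every $\varepsilon$, the solution is global and scatters with positive probability. This probability tends to one as $\varepsilon\to0$. In dimensions $n\ge2$ the failure probability is at most $Ce^{-c/\varepsilon^2}$, and the power of $\varepsilon$ is optimal. For $n\ge3$ our hypotheses are theirs; for $n\le2$ we add a moment condition on the noise.

## 1. Results

Consider
$$i\,du+(\Delta u+N(u))\,dt=\varepsilon\,u\circ dW,\qquad u(0)=u_0\in H^1(\mathbb R^n),\tag{1}$$
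where $N(u)=|u|^{2\sigma}u$ and $W=\sum_{k\ge1}\phi_k\beta_k$. The $\beta_k$ are independent real Brownian motions, and the $\phi_k$ are real functions of $x$. Put $F=\sum\phi_k^2\not\equiv0$ and $G=\sum|\nabla\phi_k|^2$. We assume throughout that
$$0<s_c:=\tfrac n2-\tfrac1\sigma<1,\qquad \sigma\ge\tfrac12,\qquad F+G\in L^1\cap L^\infty.\tag{H}$$

These are the hypotheses of [MR], whose equation is the complex conjugate of (1) up to the sign of $W$. The first two conditions describe their range $\mathfrak R_{inter}$. The third restates their (H1) and (H2), under which $\sqrt F$ is Lipschitz and in $L^2$, hence bounded.

By [dBD1], there is a unique maximal solution $u\in C([0,\tau^*);H^1)$. Its mass $M(u)=\|u\|_2^2$ is conserved, and its $H^1$ norm is unbounded if $\tau^*<\infty$. Define the event
$$\mathrm{Sc}=\{\tau^*=\infty\text{ and }e^{-it\Delta}u(t)\text{ converges in }H^1\text{ as }t\to\infty\}.$$

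Let $H(f)=\frac12\|\nabla f\|_2^2-\frac1{2\sigma+2}\|f\|_{2\sigma+2}^{2\sigma+2}$ and $\alpha=(1-s_c)/s_c$. Let $Q$ be the ground state of $\Delta Q-Q+Q^{2\sigma+1}=0$. The set $\{HM^\alpha<H(Q)M(Q)^\alpha\}$ splits into two open sets. On $\mathcal K^+$ the quantity $\|\nabla f\|_2\|f\|_2^\alpha$ is smaller than its value at $Q$, and on $\mathcal K^-$ it is larger. When $\varepsilon=0$, all data in $\mathcal K^+$ scatter [HR, DHR, FXC, AN].

### Previous results

For $u_0\in\mathcal K^+$, Millet and Roudenko [MR, Theorem 3.8] prove
$$\mathbb P(\tau^*>T)>0\ \text{ for }T<T^*,\qquad \mathbb E\tau^*\ge T^*,\qquad T^*=\frac{c(u_0)}{\varepsilon^2\|G\|_\infty}.$$
For positive-energy, finite-variance data in $\mathcal K^-$ and small noise, they prove blow-up with positive probability [MR, Theorem 5.2]. Their sequel [MR2] treats the energy-critical case. For the cubic equation in $\mathbb R^3$, Fan and Wang [FW] bound the probability of blow-up in short time.

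Scattering is known for noise that decays in time [HRZ, LXYZ] and for strong noise that does not conserve mass [HRZ, SZZ]. For persistent conservative noise as in (1), the closest result I know is that of Fan, Xu and Zhao [FXZ]. It covers the linear and defocusing mass-critical equations with $L^2$ data, for $n=3$ and small noise with a Schwartz profile. Related linear theories appear in [BS, FFFS].

### New results

In low dimensions we use the condition
$$\int\langle x\rangle^4(F+G)<\infty\ \ (n=1),\qquad \int\log^2(e+|x|)\,(F+G)<\infty\ \ (n=2).\tag{M}$$
It is void for $n\ge3$.

**Theorem A.** Assume (H) and (M). Let $u_0\in\mathcal K^+$. More generally, let $u_0$ be any datum whose deterministic solution $v$ scatters forward in $H^1$.

1. For every $\varepsilon>0$, $\mathbb P(\mathrm{Sc})>0$. In particular $\mathbb E\tau^*=\infty$.
2. $\mathbb P(\mathrm{Sc})\to1$ as $\varepsilon\to0$. If $n\ge2$, then $\mathbb P(\mathrm{Sc})\ge1-Ce^{-c/\varepsilon^2}$, with $c,C>0$ independent of $\varepsilon$.

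**Theorem B.** Assume (H).

1. If $u_0\in\mathcal K^-$ and $xu_0\in L^2$, there are $T,c>0$ such that $\mathbb P(\tau^*\le T)\ge1-2e^{-c/\varepsilon^2}$ for all small $\varepsilon$.
2. There are $u_0\in\mathcal K^+$ and a compactly supported noise such that $\mathbb P(\tau^*<\infty)\ge e^{-C/\varepsilon^2}$ for all small $\varepsilon$.

Thus the power $\varepsilon^{-2}$ in Theorem A is optimal, and almost sure global existence fails in general.

**Theorem C.** Assume (H) and (M), and replace $N$ by $0$ in (1). Then $\mathbb P(\mathrm{Sc})=1$ for every $\varepsilon>0$ and every $u_0\in H^1$.

Without (M), Lemma 6 still gives $\mathbb P(\tau^*>T)>0$ for all $T$, all $\varepsilon$ and all $u_0\in\mathcal K^+$. Additive noise is not treated here.

The main new step is Lemma 4. It produces an equivalent norm on $H^1$ in which noise of any strength acts as a strict contraction. As in [FXZ], we put the Itô correction into the linear flow. As in [BM], we regard stochastic convolutions as integrals with values in space-time Banach spaces.

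## 2. Preliminaries

Write $U(t)=e^{it\Delta}$, $\mathcal Dg(t)=\int_0^tU(t-s)g(s)\,ds$ and $a=\varepsilon^2/2$. An omitted time interval is $\mathbb R_+$.

Since $|\nabla F|\le F+G$, the operators $S(t)=e^{t(i\Delta-aF)}$ form a $C_0$-semigroup on $L^2$ and on $H^1$. They satisfy
$$\|f\|_2^2-\|S(T)f\|_2^2=\varepsilon^2\sum_k\int_0^T\|\phi_kS(t)f\|_2^2\,dt.\tag{2}$$
Duhamel's formula for $\nabla S(t)f$ shows that $\|S(t)f\|_{H^1}$ grows at most linearly.

The Itô form of (1) is
$$du=(i\Delta-aF)u\,dt+iN(u)\,dt-i\varepsilon\sum_k\phi_ku\,d\beta_k.$$
Put $B_k(s)=-i\varepsilon U(-s)\phi_kU(s)$ for $k\ge1$, and $B_0=\frac12\sum_{k\ge1}B_k^2$. Then $w(t)=U(-t)u(t)$ satisfies $w=u_0+\mathfrak n+\zeta$, where
$$\mathfrak n(t)=i\int_0^tU(-s)N(u)\,ds,\qquad \zeta(t)=\int_0^tB_0w\,ds+\sum_{k\ge1}\int_0^tB_kw\,d\beta_k.\tag{3}$$

### Strichartz spaces

A pair $(\gamma,\rho)$ is admissible if $2/\gamma+n/\rho=n/2$. Let $p=2+4/n$ and $q=\sigma(n+2)>p$, and let $(q,r)$ be admissible. Set
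$$X=L^p_tW^{1,p}_x\cap L^q_tW^{1,r}_x,\qquad \bar X=X\cap L^\infty_tH^1_x,\qquad \mathcal N=L^{p'}_tW^{1,p'}_x.$$
The Strichartz estimates [KT] give $\|Uf+\mathcal Dg\|_{\bar X}\lesssim\|f\|_{H^1}+\|g\|_{\mathcal N}$. The same holds with $L^1H^1$ in place of $\mathcal N$.

Since $n/r-n/q=s_c$, we have $W^{1,r}\subset L^q$. Hölder's inequality and $2\sigma\ge1$ then give
$$\|N(u)-N(v)\|_{\mathcal N}\lesssim(\|u\|_X+\|v\|_X)^{2\sigma}\|u-v\|_X.\tag{4}$$
If a deterministic solution $v$ scatters, then $\|Uv(T)\|_X\to0$ as $T\to\infty$. By (4) and a continuity argument, $v\in X(\mathbb R_+)$.

**Lemma 1.** Suppose that on $[0,T)$ we have $\|u\|_X,\|v\|_X\le L$ and $u-v=i\mathcal D(N(u)-N(v))+e$. Then
$$\|u-v\|_X\le C_L\|e\|_X,\qquad \|u-v\|_{\bar X}\le C_L\|e\|_{\bar X}.$$
The same holds with $N(u)-\mathcal Pu$ in place of $N(u)$, for a fixed smooth compactly supported $\mathcal P(t,x)$.

*Proof.* Split $[0,T)$ into a number of intervals $I_j$ bounded in terms of $L$ and $\mathcal P$, on each of which the Lipschitz constant in (4) is small. Then $d_j=\|u-v\|_{X(I_j)}$ satisfies $d_j\le\|e\|_X+\frac12\sum_{i\le j}d_i$. Induction gives the first bound, and the Strichartz estimate gives the second. ∎

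We write $\zeta(I)$ for the increment of $\zeta$ over an interval $I$, and $U\zeta$ for $t\mapsto U(t)\zeta(t)$.

**Lemma 2.** Let $\zeta$ be any continuous $H^1$-valued process on $[0,\ell]$ with $\zeta(0)=0$. Then
$$\mathbb E\|U\zeta\|_{\bar X(0,\ell)}\lesssim\sum_{j\ge1}2^{j/p}\max_I\|\zeta(I)\|_{L^p(\Omega;H^1)},$$
where $I$ runs over the dyadic subintervals of length $2^{-j}\ell$. In particular, if $\|\zeta(I)\|_{L^p(\Omega;H^1)}\le A|I|^{1/2}$, the left side is at most $CA\sqrt\ell$. The same holds for any admissible norm $L^\gamma W^{1,\rho}$ with $2<\gamma<\infty$, with $\gamma$ replacing $p$.

*Proof.* Let $\zeta_j$ equal, on each interval of generation $j$, the value of $\zeta$ at its left endpoint. The nonzero values of the step function $\zeta_j-\zeta_{j-1}$ are increments over distinct intervals of generation $j$. Applying the Strichartz estimate on each step gives
$$\|U(\zeta_j-\zeta_{j-1})\|_{\bar X}\lesssim\Big(\sum_I\|\zeta(I)\|_{H^1}^p\Big)^{1/p}.$$
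Sum over $j$ and take expectations. ∎

Almost surely, $u\in X(0,T)$ for all $T<\tau^*$. To see this, note that by stopping and Lemma 2 the term $U\zeta$ from (3) lies locally in all these Strichartz spaces. Take $\rho=2\sigma+2$, for which $\gamma>2$. Spatial difference quotients $\delta u$ lie in $C_tL^\rho$ and satisfy
$$\|\delta N(u)\|_{L^{\gamma'}(I;L^{\rho'})}\lesssim|I|^{1-2/\gamma}\|u\|_{L^\infty H^1}^{2\sigma}\|\delta u\|_{L^\gamma(I;L^\rho)}.$$
Subdividing as in Lemma 1 bounds them uniformly. So $N(u)\in L^{\gamma'}(0,T;W^{1,\rho'})$, and the Strichartz estimates give $u\in X(0,T)$.

### Weighted estimates

For $n\ge2$ let $V_0=F+G+e^{-|x|^2}$. For $n=1$ let $V_0(x)=V_1(x)+V_1(-x)$, where $V_1=\langle x\rangle^2F+G+e^{-x^2}$. This is bounded, because $\langle x\rangle^2F\in W^{1,1}(\mathbb R)$ by (M).

A *weight* is a bounded function $V\ge V_0$ such that
$$[V]:=\|V\|_{n+1}+\int\omega V<\infty.$$
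Here $\omega=\langle x\rangle^2$ for $n=1$, $\omega=\log^2(e+|x|)$ for $n=2$, and $\omega=1$ for $n\ge3$. We take $V=V_0$ unless stated otherwise. Put
$$|f|_V^2=\int V|f|^2,\qquad \|f\|_V^2=|f|_V^2+|\nabla f|_V^2,\qquad \|h\|_{\mathcal V(I)}^2=\int_I\|h(t)\|_V^2\,dt.$$
Define $|f|_F$ and $|f|_{1/V}$ in the same way, and write $L^2_V$, $L^2_{1/V}$ for the corresponding spaces. Then
$$\sum_k\|\phi_kf\|_{H^1}^2+|Ff|_{1/V}^2+|\nabla(Ff)|_{1/V}^2\lesssim\|f\|_V^2,\qquad \sum_k\|\phi_kf\|_1^2\lesssim|f|_V^2\ \ (n=1).\tag{5}$$

Let $\mathcal F$ be the spatial Fourier transform. For $n\ge2$,
$$\|Uf\|_{L^2L^2_V}^2\lesssim\|V\|_{n/2}\|f\|_2^2.\tag{6}$$
For $n\ge3$ this follows from the endpoint Strichartz estimate. For $n=2$, polar coordinates and Plancherel's theorem in the variable $|\xi|^2$ give $\sup_x\|Uf(\cdot,x)\|_{L^2_t}\lesssim\|f\|_2$, which implies (6). For $n=1$ the same computation, with $|e^{ix\xi}-1|^2\le2|x\xi|$, gives
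$$\|Uf(\cdot,x)\|_{L^2_t}\lesssim\||\xi|^{-1/2}\mathcal Ff\|_2,\qquad \|Uf(\cdot,x)-Uf(\cdot,0)\|_{L^2_t}\lesssim|x|^{1/2}\|f\|_2.\tag{7}$$

Set $y^\circ=y$ if $n\ge2$, and $y^\circ(x)=y(x)-y(0)$ if $n=1$. The Christ–Kiselev lemma [CK] says that an integral operator bounded from $L^{p_1}_t$ to $L^{p_2}_t$, with $p_1<p_2$, stays bounded when restricted to $s<t$. Combining it with (6), (7), the Strichartz estimates and duality gives two estimates.

First, for $y=Uf+\mathcal Dg$,
$$\|y^\circ\|_{L^2L^2_V}+\|\nabla y\|_{L^2L^2_V}\lesssim\|f\|_{H^1}+\|g\|_{\mathcal N}.\tag{8}$$
Second, let $(\gamma,\rho)$ be admissible with $\gamma>2$. If $n=1$, assume that $\int g(t,x)\,dx=0$ for almost every $t$. Then
$$\Big\|\int U(-s)g(s)\,ds\Big\|_2+\|\mathcal Dg\|_{L^\gamma L^\rho}\lesssim\|g\|_{L^2L^2_{1/V}}.\tag{9}$$

We also have
$$\sup\{\|Uf\|_{\mathcal V}:\ \|f\|_{H^1}\le1,\ \mathcal Ff=0\text{ on }|\xi|\le\xi_0\}\to0\quad\text{as }\xi_0\to\infty.\tag{10}$$
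For $n=1$ this follows from (7). For $n\ge2$, apply (6) with $V1_{|x|>R}$, and use the local smoothing estimate $\|Uf\|_{L^2_tL^2(|x|<R)}\le C_R\||\xi|^{-1/2}\mathcal Ff\|_2$ [KPV].

### Stochastic convolutions

For a stopping time $\tau\le\tau^*$, the mild formulation with $S$ gives $u=h+Z$ on $[0,\tau)$, where
$$\begin{aligned}h(t)&=S(t)u_0+i\int_0^{t\wedge\tau}S(t-s)N(u(s))\,ds,\\ Z&=-i\varepsilon\sum_k\int_0^\tau1_{\{\cdot>s\}}S(\cdot-s)\phi_ku(s)\,d\beta_k(s).\end{aligned}\tag{11}$$
By the stochastic Fubini theorem, we may read $Z$ as an integral with values in $X$ or in $\mathcal V$.

Both spaces are isomorphic to 2-smooth Banach spaces, since they are closed subspaces of finite products of mixed Lebesgue spaces with exponents in $[2,\infty)$. In such a space let $Z=\sum_k\int\Psi_k\,d\beta_k$ and $\Sigma^2=\sum_k\int\|\Psi_k\|^2ds$. Then $\|Z\|_{L^m(\Omega)}\le C\sqrt m\,\|\Sigma\|_{L^m(\Omega)}$ for $m\ge2$ [Se]. Consequently
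$$\mathbb E\|Z\|^2\le C\,\mathbb E\Sigma^2,\qquad \mathbb P(\|Z\|>x)\le Ce^{-cx^2/A^2}\ \text{ if }\Sigma\le A\text{ a.s.}\tag{12}$$

## 3. The damped flow

For $n\ge2$ set $\Lambda_\varepsilon=0$. For $n=1$ set
$$\Lambda_\varepsilon(f,g)=\inf\Big\{\|f_1\|_2+\|g_1\|_{L^{6/5}_{t,x}}+\varepsilon^{1/2}\big(\|f_2\|_1+\|g_2\|_{L^1_{t,x}}\big)\Big\},$$
where the infimum is over all decompositions $f=f_1+f_2$, $g=g_1+g_2$.

**Proposition 3.** Let $\varepsilon_0>0$ be arbitrary and let $0<\varepsilon\le\varepsilon_0$. Put $y=Uf+\mathcal Dg$ and $h(t)=S(t)f+\int_0^tS(t-s)g(s)\,ds$. Then
$$\varepsilon\|h\|_{\mathcal V}+\|h-y\|_X\le C\varepsilon\big(\|f\|_{H^1}+\|g\|_{\mathcal N}\big)+C\Lambda_\varepsilon(f,g).\tag{13}$$
The constant is independent of $\varepsilon\le\varepsilon_0$, and depends on the weight only through an upper bound for $[V]$. Moreover, for fixed $\varepsilon$ and $f\in H^1$,
$$\|SU(T)f\|_{\mathcal V}+\|SU(T)f\|_X\to0\quad\text{as }T\to\infty.\tag{14}$$

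*Proof.* By density we first take $f$ Schwartz and $g\in C_c^\infty((0,\infty)\times\mathbb R^n)$. We have $h=y-a\mathcal D(Fh)$.

For $z=\lambda+i\eta$ with $\eta>0$, let $\hat h(z)=\int_0^\infty e^{izt}h(t)\,dt$. Let $E_z$ be the convolution kernel of $i(z+\Delta)^{-1}$. Then
$$\hat h+aE_z*(F\hat h)=\hat y.\tag{15}$$

**Step 1: the kernel.** We claim that $E_z=c(z)+R_z$, where $c(z)$ is constant in $x$ and
$$|R_z*\varphi|_V\le C|\varphi|_{1/V}\quad\text{uniformly in }z.\tag{16}$$

For $n\ge3$, take $c=0$. Then (16) follows from Hölder's inequality and the uniform resolvent bound from $L^{2n/(n+2)}$ to $L^{2n/(n-2)}$ [KRS].

For $n=2$, we have $E_z(x)=-\frac i{2\pi}K_0(\sqrt{-z}\,|x|)$, and $K_0(s)=\log^+(1/|s|)+O(1)$ on $\operatorname{Re}s>0$. Let $c(z)$ be the value of $E_z$ at $|x|=1$. Then $|R_z(x)|\lesssim1+\big|\log|x|\big|$.

For $n=1$, we have $E_z(x)=e^{i\sqrt z|x|}/(2\sqrt z)$ with $\operatorname{Im}\sqrt z>0$. Taking $c(z)=1/(2\sqrt z)$ gives $|R_z(x)|\le|x|/2$.

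In the last two cases $\iint V(x)|R_z(x-x')|^2V(x')\,dx\,dx'\lesssim[V]^2$, which proves (16).

**Step 2: estimates at fixed $z$.** The symbol of $E_z$ has positive real part. Pairing (15) with $F\hat h$ therefore gives
$$|\hat h|_F^2\le\operatorname{Re}\int F\,\hat y\,\overline{\hat h},\qquad\text{hence}\qquad|\hat h|_F\le|\hat y|_F.\tag{17}$$
Put $\nu(t)=a\int Fh(t)\,dx$. Then
$$\hat h=\hat y-c\hat\nu-aR_z*(F\hat h).\tag{18}$$
The term $c\hat\nu$ is constant in $x$, so taking $|\cdot|_F$ in (18) bounds it. Taking $|\cdot|_V$ next gives
$$|c\hat\nu|+|\hat h|_V\le C|\hat y|_V.\tag{19}$$
This argument applies to any pair of functions in $L^2_V$ related by (15).

For the derivative, put $m=\int\hat h\,\partial_jF\big/\int F$ and $h_1=\partial_j\hat h+m$. Then $|m|\le C|\hat h|_V$, and
$$h_1+aE_z*(Fh_1)=\partial_j\hat y+m-aE_z*(\hat h\,\partial_jF-mF).$$
The last bracket has integral zero, so $E_z$ may be replaced there by $R_z$. By (16) and (19),
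$$|\nabla\hat h|_V\le C\big(|\nabla\hat y|_V+|\hat h|_V\big),\qquad\text{hence}\qquad\|\hat h\|_V\le C\|\hat y\|_V.\tag{20}$$

**Step 3: the case $n\ge2$.** Apply Plancherel's theorem to (20) and let $\eta\downarrow0$. This gives $\|h\|_{\mathcal V}\le C\|y\|_{\mathcal V}$. By (5) and (9), $\|h-y\|_X\le Ca\|h\|_{\mathcal V}$. Thus
$$\varepsilon\|h\|_{\mathcal V}+\|h-y\|_X\le C\varepsilon\|y\|_{\mathcal V},\tag{21}$$
and (13) follows from (8).

**Step 4: a boundary estimate for $n=1$.** Estimates of this kind appear in [Ho]. Let $\mathcal Bb(t,x)=\int_{\mathbb R}e^{-i\lambda t}E_\lambda(x)b(\lambda)\,d\lambda$. We claim that for every admissible pair,
$$\|\mathcal Bb\|_{L^\gamma(\mathbb R;L^\rho)}\lesssim\||\lambda|^{-1/4}b\|_2.\tag{22}$$

The free waves $w_\pm(t,x)=\int_0^\infty e^{\mp i\xi^2t+i\xi x}b(\pm\xi^2)\,d\xi$ have $L^2_x$ norm at most $C\||\lambda|^{-1/4}b\|_2$. Substituting $\lambda=\pm\xi^2$ and writing $e^{-\xi|x|}$ as a Poisson integral, we get
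$$\mathcal Bb(t,x)=w_+(t,|x|)-i\int_{\mathbb R}\frac{w_-(t,s|x|)}{\pi(1+s^2)}\,ds.$$
Since $|s|^{-1/\rho}(1+s^2)^{-1}$ is integrable, (22) follows from the Strichartz estimates.

Now $\hat y(z)=E_z*(f+\hat g(z))$. Let $\mathcal G(f,g)(\lambda)=\hat y(\lambda,0)$. By duality from (22), and by $|E_\lambda|\le|\lambda|^{-1/2}$,
$$\||\lambda|^{1/4}\mathcal G(f,g)\|_2\lesssim\|f\|_2+\|g\|_{6/5},\qquad \||\lambda|^{1/2}\mathcal G(f,g)\|_\infty\le\|f\|_1+\|g\|_1.\tag{23}$$

**Step 5: the case $n=1$.** Put $\varpi=\min(\varepsilon,|z|^{1/4})$ and
$$\Theta(z)=\varpi|\hat y(z,0)|+\varepsilon\big(|\hat y^\circ|_V+|\partial_x\hat y|_V\big).$$
By (17) and (19), $|\hat\nu|\le C\varpi^2|\hat y|_V\le C\varpi\Theta$. Writing $\hat y=\hat y^\circ+\hat y(z,0)$ in (17) gives
$$\varepsilon^2|\hat h|_F^2\le\Theta\,\varepsilon|\hat h|_F+2|\hat y(z,0)||\hat\nu|.$$
Hence $\varepsilon|\hat h|_F\le C\Theta$.

Taking $|\cdot|_F$ in (18) bounds the constant $\hat y(z,0)-c\hat\nu$ by $C(|\hat h|_F+|\hat y^\circ|_V)$. Using (18) again, and then (20), we obtain
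$$\varepsilon\|\hat h\|_V+|z|^{-1/4}|\hat\nu|\le C\Theta.\tag{24}$$

For our smooth data and $0\le\eta\le1$, the formula for $E_z$ and one integration by parts give
$$|\hat y(z,0)|\lesssim|z|^{-1/2}\langle z\rangle^{-1/2},\qquad\|\partial_x\hat y(z)\|_\infty\lesssim\langle z\rangle^{-1}.$$
So $\Theta\lesssim|\lambda|^{-1/4}\langle\lambda\rangle^{-3/4}$ and $|\hat\nu|\lesssim\langle\lambda\rangle^{-1}$, with constants depending on the data. Dominated convergence therefore lets us take $\eta\downarrow0$ in Plancherel's theorem and in the inversion formula. With $\psi=F/\int F$, we get
$$\varepsilon\|h\|_{\mathcal V}\le C\|\Theta\|_{L^2(\mathbb R)},\qquad\mathcal D(\nu\psi)=\tfrac1{2\pi}\,\psi*\mathcal B\hat\nu.$$

Both $aFh-\nu\psi$ and $\partial_x(aFh)$ have integral zero. So (9), (22) and (24) yield
$$\varepsilon\|h\|_{\mathcal V}+\|h-y\|_X\le C\|\Theta\|_{L^2(\mathbb R)}.$$
Since $\Theta\le C\varepsilon\|\hat y\|_V$, this proves (21) for $n=1$ as well. By (8), we also have
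$$\|\Theta\|_2\le C\varepsilon\big(\|f\|_{H^1}+\|g\|_{\mathcal N}\big)+\|\varpi\,\mathcal G(f,g)\|_2.$$
By (23), the resulting estimate for $h$ extends to all $(f,g)\in H^1\times\mathcal N$.

It remains to bound the last term using (23). On $|\lambda|\ge1$ use $\varpi\le\varepsilon|\lambda|^{1/4}$. On $|\lambda|\le1$ use $\varpi\le|\lambda|^{1/4}$ for $(f_1,g_1)$, and $\varpi\le\varepsilon^{1/2}|\lambda|^{1/8}$ for $(f_2,g_2)$. This proves (13).

**Step 6: proof of (14).** By (13) and density, we may assume $\mathcal Ff\in C_c^\infty(\mathbb R^n\setminus\{0\})$. Then $Uf\in X\cap\mathcal V$, so $y=U(\cdot+T)f$ tends to zero in both norms. Now apply (21). ∎

## 4. A norm in which the noise contracts

**Lemma 4.** For every $\varepsilon>0$ there are an equivalent Hilbert norm $\|\cdot\|_*$ on $H^1$ and a number $\theta<1$ such that
$$\varepsilon^2\sum_k\int_0^\infty\|\phi_kS(t)f\|_*^2\,dt\le\theta^2\|f\|_*^2.$$

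*Proof.* Let $\mathfrak S$ be the real Banach space of self-adjoint trace-class operators on $H^1$. With adjoints taken in $H^1$, define
$$\mathcal T\gamma=\varepsilon^2\sum_k\int_0^\infty(\phi_kS(t))\,\gamma\,(\phi_kS(t))^*\,dt.$$
By the spectral theorem, operator norms on $\mathfrak S$ can be tested on the operators $f\otimes f$ with $\|f\|_{H^1}=1$. So $\mathcal T$ is bounded, by (5) and (13). It also preserves positivity.

**Step 1: $\mathcal T$ is compact.** Let $P_m\uparrow I$ be finite-rank orthogonal projections on $H^1$. We claim that
$$\sup_{\|f\|_{H^1}\le1}\ \sum_k\int_0^\infty\|(1-P_m)\phi_kS(t)f\|_{H^1}^2\,dt\to0.\tag{25}$$
The trace norm of $g\otimes g-P_mg\otimes P_mg$ is at most $2\|g\|_{H^1}\|(1-P_m)g\|_{H^1}$. So (25) and the Cauchy–Schwarz inequality make $\mathcal T$ the norm limit of the finite-rank maps $\gamma\mapsto P_m(\mathcal T\gamma)P_m$.

To prove (25), let $h=Sf$ and $\delta>0$. By Plancherel's theorem, it suffices to estimate $\hat h(\lambda+i\eta)$ in $L^2(d\lambda)$, uniformly for $0<\eta\le1$. We treat three regions.

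*Large $x$.* Choose $R$ so that the weight $V'=(1+\delta^{-2}1_{|x|>R})V$ satisfies $[V']\le2[V]$. Let $\chi\in C_c^\infty$ equal $1$ on $|x|\le R$, with $0\le\chi\le1$ and $|\nabla\chi|\le1$. Applying (13) with $V'$ gives $\|(1-\chi)h\|_{\mathcal V}\le C\delta$.

*Large $\lambda$.* By (20), $\|\chi\hat h\|_V\le C\|E_z*f\|_V$. Split $f$ in frequency at $|\xi|^2=\lambda_0/2$. For $|\lambda|>\lambda_0$, the low-frequency part contributes at most $C/|\lambda|$. The high-frequency part is small in $L^2(d\lambda)$ by (10) and Plancherel's theorem. So, for large $\lambda_0$,
$$\int_{|\lambda|>\lambda_0}\|\chi\hat h\|_V^2\,d\lambda\le\delta^2.$$

*The remaining region.* We have $\Delta\hat h=-z\hat h-iaF\hat h+if$. Since $V$ is locally bounded below, elliptic regularity and (13) give
$$\int_{|\lambda|\le\lambda_0}\|\chi\hat h\|_{H^2}^2\,d\lambda\le C_{\chi,\lambda_0}.$$
By Rellich's theorem, the map $g\mapsto(\phi_kg)_k\in\ell^2(H^1)$ is compact on $H^2$ functions supported in $\operatorname{supp}\chi$. Its composition with $1-P_m$ therefore tends to zero in norm.

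By (5), the first two regions contribute at most $C\delta^2$ to (25). The contribution of the third tends to zero as $m\to\infty$. This proves (25).

**Step 2: the spectral radius $\varrho$ of $\mathcal T$ is less than one.** Suppose that $\varrho\ge1$. The Krein–Rutman theorem [De, Theorem 19.2] states that a compact operator that preserves a closed generating cone and has spectral radius $\varrho>0$ has an eigenvector in the cone with eigenvalue $\varrho$.

So there is a nonzero $\gamma=\sum_jf_j\otimes f_j$ with $\mathcal T\gamma=\varrho\gamma$. For every bounded Hermitian quadratic form $b$ on $H^1$, this gives
$$\varrho\sum_jb(f_j)=\varepsilon^2\sum_{j,k}\int_0^\infty b(\phi_kS(t)f_j)\,dt.\tag{26}$$

First take $b=\|\cdot\|_2^2$. By (2), we get $\varrho=1$ and $\|S(t)f_j\|_2\to0$ for all $j$. Let $\mathcal H$ be the $L^2$-closed span of all $S(t)f_j$, $t\ge0$. Then $\mathcal H$ is invariant under $S(t)$, and $S(t)\to0$ strongly on $\mathcal H$.

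Next take $b=\operatorname{dist}_{L^2}(\cdot,\mathcal H)^2$. The left side of (26) vanishes, so $\phi_kS(t)f_j\in\mathcal H$ for all $k,j,t$. Thus $\mathcal H$ is invariant under every $\phi_k$, and hence under $F$. The Trotter formula $U(T)=\lim_m(S(T/m)e^{aFT/m})^m$ shows that $\mathcal H$ is invariant under $U(T)$ for $T\ge0$.

Now (2) and (14) give
$$\|f_j\|_2^2=\|U(T)f_j\|_2^2=\varepsilon^2\int_0^\infty|S(t)U(T)f_j|_F^2\,dt\longrightarrow0\quad\text{as }T\to\infty.$$
So $\gamma=0$, a contradiction.

**Step 3: the norm.** Define $\|f\|_*^2=\sum_{j\ge0}\operatorname{tr}\mathcal T^j(f\otimes f)$. This is a Hermitian form. Since $\varrho<1$, we have $\|f\|_{H^1}^2\le\|f\|_*^2\le C_1\|f\|_{H^1}^2$. Finally,
$$\varepsilon^2\sum_k\int_0^\infty\|\phi_kS(t)f\|_*^2\,dt=\|f\|_*^2-\|f\|_{H^1}^2\le(1-C_1^{-1})\|f\|_*^2.\qquad∎$$

## 5. A scattering criterion and small noise

**Lemma 5.** Almost surely, if $\|u\|_{X(0,\tau^*)}+\|u\|_{\mathcal V(0,\tau^*)}<\infty$, then $\mathrm{Sc}$ occurs.

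*Proof.* On this event, $\mathfrak n(t)$ converges in $H^1$ as $t\uparrow\tau^*$, by (4). The martingale part of $\zeta$ also converges, since its quadratic variation is finite by (5). If $\tau^*<\infty$, then $Fu\in L^1(0,\tau^*;H^1)$, so $u$ is bounded in $H^1$. This is impossible, so $\tau^*=\infty$.

For $n\ge2$, the drift part of $\zeta$ converges in $H^1$ by (5) and (9), and we are done.

Let $n=1$. Since $\partial_x(Fu)$ has integral zero, the same argument shows that $\partial_xw(t)$ converges in $L^2$. By mass conservation, the limit is $\partial_xu_+$ for some $u_+\in H^1$. The Gagliardo–Nirenberg inequality gives $\|u(t)-U(t)u_+\|_\infty\to0$, and hence $\|u(t)\|_\infty\to0$.

It remains to prove convergence in $L^2$. Let $\Pi_+$ and $\Pi_-$ be the projections onto even and odd functions. Let $\vartheta$ be smooth and odd, with $\vartheta=\operatorname{sgn}x$ for $|x|\ge1$. For $A=\Pi_-$ or $A=\vartheta\Pi_+$,
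$$d(Au)=i\Delta Au\,dt+\big(i[A,\Delta]u-aAFu\big)dt+iAN(u)\,dt-i\varepsilon\sum_kA\phi_ku\,d\beta_k.$$
The term in large parentheses is odd and lies in $L^2L^2_{1/V}$, so (9) applies to it. The last two terms are handled as before. Hence $U(-t)Au(t)$ converges in $L^2$.

Finally, write
$$u=\Pi_-u+\operatorname{sgn}(x)\,\vartheta\Pi_+u+(1-\vartheta\operatorname{sgn}x)\Pi_+u.$$
The last term is supported in $[-1,1]$, so it tends to zero in $L^2$. Also
$$U(-t)\operatorname{sgn}(x)U(t)=e^{-ix^2/4t}\operatorname{sgn}(-i\partial_x)\,e^{ix^2/4t}$$
converges strongly. Therefore $w(t)$ converges in $L^2$. ∎

**Proof of Theorem A(2).** Let $L=\|v\|_X+1$ and $\varepsilon\le1$. Define
$$\kappa=C_1\varepsilon\ \ (n\ge2),\qquad \kappa=C_1\big(\varepsilon^{1/4}+\varepsilon^{(\sigma-2)/2}+\|u_0\|_{L^2(|x|>\varepsilon^{-1/2})}\big)\ \ (n=1).$$
Since $\sigma>2$ when $n=1$, we have $\kappa\to0$ as $\varepsilon\to0$.

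For $C_1$ large, the right side of (13) is at most $\kappa$ whenever $f=u_0$ and $g=iN(\tilde u)$ with $\|\tilde u\|_X\le L$. For $n\ge2$ this follows from (4). For $n=1$, split $u_0$ at $|x|=\varepsilon^{-1/2}$, and use
$$\|g1_{|\tilde u|\le\varepsilon^{1/4}}\|_{6/5}\le\varepsilon^{(\sigma-2)/2}\|\tilde u\|_6^5,\qquad\|g1_{|\tilde u|>\varepsilon^{1/4}}\|_1\le\varepsilon^{-1/4}\|\tilde u\|_6\|g\|_{6/5}.$$

Apply (11) with
$$\tau=\tau^*\wedge\inf\{t:\ \|u\|_{X(0,t)}\ge L\ \text{ or }\ \varepsilon\|u\|_{\mathcal V(0,t)}\ge3\kappa\}.$$
With $y=Uu_0+i\mathcal D(1_{[0,\tau)}N(u))$, we have $\varepsilon\|h\|_{\mathcal V}+\|h-y\|_X\le\kappa$ pathwise.

By (5) and (13),
$$\sum_k\|S\phi_kf\|_X^2\le C\|f\|_V^2,\qquad\sum_k\varepsilon^2\|S\phi_kf\|_{\mathcal V}^2\le C\kappa^2\|f\|_V^2.$$
Hence (12) applies to $Z$ in $X$ with $A=C\kappa$, and to $\varepsilon Z$ in $\mathcal V$ with $A=C\kappa^2$. Outside an event of probability at most $Ce^{-c/\kappa^2}$, we therefore have
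$$\|Z\|_X\le\frac1{4C_L},\qquad\varepsilon\|Z\|_{\mathcal V}\le\kappa.$$

Suppose that these bounds hold and that $\kappa\le1/(4C_L)$. Lemma 1 with $e=(h-y)+Z$ gives $\|u\|_{X(0,\tau)}\le L-\frac12$. Also $\varepsilon\|u\|_{\mathcal V(0,\tau)}\le2\kappa$. By continuity $\tau=\tau^*$, and Lemma 5 applies.

Thus $\mathbb P(\mathrm{Sc})\ge1-Ce^{-c/\kappa^2}$ for small $\varepsilon$. For $n\ge2$, enlarging $C$ covers all $\varepsilon$. ∎

## 6. Noise of arbitrary strength

The next lemma is a support statement in $H^1$. Its change of measure is the one used in [MS] and, for more regular data and noise, in [dBD2].

**Lemma 6.** Assume only (H). Let $v\in C([0,T];H^1)$ be the deterministic solution with datum $u_0$. For all $\varepsilon,\delta>0$,
$$\mathbb P\big(\tau^*>T,\ \|u(T)-v(T)\|_{H^1}<\delta\big)>0.$$

*Proof.* **Step 1: reduction.** Let $E(t,\delta)=\{\tau^*>t,\ \|u(t)-v(t)\|_{H^1}<\delta\}$. We find $\ell,c_1\in(0,1)$, with $T/\ell$ an integer, such that
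$$\mathbb P(E(t_0,c_1\delta))>0\ \Longrightarrow\ \mathbb P(E(t_0+\ell,\delta))>0$$
for all $\delta\le1$ and $t_0\le T-\ell$. Iterating this proves the lemma.

Condition on $E(t_0,c_1\delta)$ and shift time so that $t_0=0$. Let
$$\tau=\ell\wedge\inf\{t:\|u-v\|_{\bar X(0,t)}\ge\delta\}.$$
Then $\tau<\tau^*$. By Lemma 1,
$$\|u-v\|_{\bar X(0,\tau)}\le C\big(c_1\delta+\|U\zeta\|_{\bar X(0,\tau)}\big).$$
We shall construct a probability measure $\mathbb Q\sim\mathbb P$ such that
$$\mathbb E_{\mathbb Q}\|U\zeta\|_{\bar X(0,\tau)}\le C\sqrt\ell\,\delta,\tag{27}$$
with $C$ independent of $\ell,\delta,t_0$. For small $c_1$ and $\ell$, it follows that $\|u-v\|_{\bar X(0,\tau)}<\delta$ with positive probability. On that event $\tau=\ell$, as required.

**Step 2: change of measure.** Fix $K\in\mathbb N$ and a mesh $\mu=2^{-J}\ell$. Let $t_j=j\mu$ and $I_j=[t_j,t_{j+1})$. Define $b_k$ recursively by
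$$db_k=d\beta_k+1_{k\le K}\,\mu^{-1}b_k(I_{j-1})\,dt\quad\text{on }I_j,$$
with $b_k(0)=0$ and $b_k(I_{-1})=0$. The drift on $I_j$ is known at time $t_j$. Girsanov's theorem, applied on each interval in turn, gives $\mathbb Q\sim\mathbb P$ under which the $b_k$ are independent Brownian motions. All moments below are taken under $\mathbb Q$.

For $s\in I_j$, put $s^-=\max(t_{j-1},0)$ and
$$\Gamma(s)=\mu^{-1}\sum_{1\le k\le K}b_k(I_{j-1})B_k(s).$$
The operator norm $\Gamma_j$ of $\Gamma(s)$ on $H^1$ is constant on $I_j$. For $m>n+1$, functions in $W^{1,m}$ are multipliers on $H^1$, and
$$\mathbb E\Big\|\sum_{k\le K}b_k(I_{j-1})\phi_k\Big\|_{W^{1,m}}^m\le C_m\mu^{m/2}\int(F+G)^{m/2}.$$
Hence, uniformly in $K$,
$$\|\Gamma_j\|_{L^m(\mathbb Q)}\le C_m\mu^{-1/2}\quad\text{for all }m<\infty.\tag{28}$$

For a bounded continuous adapted $H^1$-valued process $\varphi$, define
$$\mathcal I\varphi(t)=\int_0^t(B_0-\Gamma)\varphi\,ds+\sum_{k\ge1}\int_0^tB_k\varphi\,db_k,$$
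$$\mathcal L\varphi(t)=\int_0^tB_0\varphi\,ds+\sum_{k\ge1}\int_0^tB_k\varphi\,db_k-\int_0^t\Gamma(s)\big\{\varphi(s^-)+\mathcal I\varphi(s)-\mathcal I\varphi(s^-)\big\}ds.$$
Let $w^0(t)=U(-t)v(t)$ and $w^1(t)=(w-w^0)(t\wedge\tau)$, so that $\|w^1\|_{H^1}\le\delta$. On $[0,\tau]$ we have $\zeta=\mathcal I(w^0+w^1)$. In the term containing $\Gamma$, expand $w(s)-w(s^-)$ using (3). This gives, on $[0,\tau]$,
$$\zeta=\mathcal Lw^0+\mathcal Lw^1-\mathcal R,\qquad\mathcal R(t)=\int_0^t\Gamma(s)\big[\mathfrak n(s\wedge\tau)-\mathfrak n(s^-\wedge\tau)\big]ds.$$

**Step 3: the term $\mathcal R$.** On $I_j$, the square bracket has $H^1$ norm at most $C\|N(u)\|_{\mathcal N((I_{j-1}\cup I_j)\cap[0,\tau])}$. By (4), these numbers have bounded $\ell^{p'}$ norm. The Strichartz estimate with $L^1H^1$, Hölder's inequality and (28) give
$$\mathbb E\|U\mathcal R\|_{\bar X(0,\ell)}\le C\,\mathbb E\Big(\sum_j(\mu\Gamma_j)^p\Big)^{1/p}\le C\mu^{1/2-1/p}.$$
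This tends to zero as $J\to\infty$.

**Step 4: the term $\mathcal Lw^1$.** If $\|\varphi\|_{H^1}\le1$ and $I$ is dyadic, then
$$\|\mathcal L\varphi(I)\|_{L^m(\mathbb Q;H^1)}\le C_m|I|^{1/2}\quad\text{uniformly in }J,K.\tag{29}$$
For the first two terms of $\mathcal L\varphi$, this follows from (5) and Burkholder's inequality. By (28), $\mathcal I\varphi(s)-\mathcal I\varphi(s^-)$ is $O(\mu^{1/2})$ in every $L^m$, so its contribution is $O(|I|)$.

The remaining term is $\int_I\Gamma(s)\varphi(s^-)\,ds$. If $|I|\le\mu$, it is $O(|I|\mu^{-1/2})$. Otherwise it is a sum of $|I|/\mu$ martingale differences, each $O(\mu^{1/2})$ in $L^m$. This proves (29).

Lemma 2 now gives $\mathbb E\|U\mathcal Lw^1\|_{\bar X(0,\ell)}\le C\sqrt\ell\,\delta$.

**Step 5: the term $\mathcal Lw^0$.** Let $\varphi=w^0$, which is deterministic and continuous. Fix $K$ and a dyadic interval $I$, and let $J\to\infty$.

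The term $\int_I\Gamma(s)\varphi(s^-)\,ds$ is a Wiener integral. By strong continuity of $B_k$, it differs from $\sum_{1\le k\le K}\int_IB_k\varphi\,db_k$ by $o(1)$ in $L^2(\mathbb Q;H^1)$.

Next let $Y_j=\int_{I_j}\Gamma(s)[\mathcal I\varphi(s)-\mathcal I\varphi(s^-)]\,ds$. Each $Y_j$ is $O(\mu)$ in $L^2$ and depends only on the increments of $b$ in $I_{j-2}\cup I_{j-1}\cup I_j$. So $\sum_{I_j\subset I}Y_j$ has variance $O(\mu)$. For $j\ge1$,
$$\begin{aligned}\mathbb EY_j&=\frac1\mu\sum_{1\le k\le K}\int_{I_j}B_k(s)\Big[\int_{I_{j-1}}B_k\varphi\,ds'-\int_{t_j}^sB_k\varphi\,ds'\Big]ds\\&=\frac\mu2\sum_{1\le k\le K}B_k(t_j)^2\varphi(t_j)+o(\mu),\end{aligned}$$
uniformly in $j$. Since $B_0=\frac12\sum_{k\ge1}B_k^2$, we conclude that
$$\mathcal L\varphi(I)=\sum_{k>K}\Big(\frac12\int_IB_k^2\varphi\,ds+\int_IB_k\varphi\,db_k\Big)+o(1)\quad\text{in }L^2(\mathbb Q;H^1).$$

The sum on the right tends to zero as $K\to\infty$, by (H) and dominated convergence. Interpolation with (29) gives the same in $L^p$. Estimate (29) also dominates the series in Lemma 2. Therefore
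$$\lim_{K\to\infty}\limsup_{J\to\infty}\mathbb E\|U\mathcal Lw^0\|_{\bar X(0,\ell)}=0.$$
Choosing $K$ large and then $J$ large proves (27). ∎

**Proof of Theorem A(1).** Fix $\varepsilon$; constants may now depend on it. Let $\eta>0$ be small. We have $v(T)=U(T)v_++o(1)$ in $H^1$. By (13), (14) and Lemma 6, there are a time $T$ and an event of positive probability, determined at time $T$, on which
$$\tau^*>T,\qquad\|Su(T)\|_X+\|Su(T)\|_{\mathcal V}\le\eta^{2\sigma+1}.$$
Condition on this event and shift $T$ to $0$.

Define
$$\tau_\infty=\tau^*\wedge\inf\{t:\|u\|_{X(0,t)}\ge\eta\},\qquad\tau_m=\tau_\infty\wedge m\wedge\inf\{t:\|u(t)\|_{H^1}\ge m\}.$$
Then $\tau_m\uparrow\tau_\infty$. Use (11) with $\tau=\tau_m$. By (4) and (13), pathwise,
$$\|h\|_X+\|h\|_{\mathcal V}\le C\eta^{2\sigma+1}.$$

Introduce the Hilbert seminorm
$$\|g\|_{\mathcal W}^2=\varepsilon^2\sum_k\int\|\phi_kg(t)\|_*^2\,dt\le C\|g\|_{\mathcal V}^2,$$
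and let $A^2=\mathbb E\|u\|_{\mathcal W(0,\tau_m)}^2$, which is finite. The Itô isometry and Lemma 4 give
$$\mathbb E\|Z\|_{\mathcal W}^2=\varepsilon^2\sum_k\mathbb E\int_0^{\tau_m}\|S\phi_ku(s)\|_{\mathcal W}^2\,ds\le\theta^2A^2.$$
Hence $A\le C\eta^{2\sigma+1}+\theta A$, and so $A\le C\eta^{2\sigma+1}$.

By (12) and (13), $\mathbb E(\|Z\|_X^2+\|Z\|_{\mathcal V}^2)\le CA^2$. Letting $m\to\infty$, we obtain
$$\mathbb E\big(\|u\|_{X(0,\tau_\infty)}^2+\|u\|_{\mathcal V(0,\tau_\infty)}^2\big)\le C\eta^{4\sigma+2}.$$
On $\{\tau_\infty<\tau^*\}$ the first norm equals $\eta$. This event therefore has conditional probability at most $C\eta^{4\sigma}$, which is less than $1$ for small $\eta$. On its complement, Lemma 5 gives scattering. ∎

**Proof of Theorem C.** Repeat the last argument from time $0$, with $N=0$ and $\tau_\infty=\infty$. Now $h=Su_0$, so
$$\mathbb E\big(\|u\|_X^2+\|u\|_{\mathcal V}^2\big)\le C_\varepsilon\|u_0\|_{H^1}^2.$$
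Lemma 5, whose proof is unchanged when $N=0$, completes the proof. ∎

## 7. Blow-up and optimality

**Proof of Theorem B(1).** Let $m=M(u_0)$, and put
$$H_*=H(Q)(M(Q)/m)^\alpha,\qquad K_*=\|\nabla Q\|_2^2\,(M(Q)/m)^\alpha.$$
The Pohozaev identities give $nH_*=s_cK_*$. The sharp Gagliardo–Nirenberg inequality gives $H(f)\ge H_*$ whenever $M(f)=m$ and $\|\nabla f\|_2^2=K_*$; see [MR, §2].

We prove the estimate uniformly over all data, possibly random, that satisfy
$$M(u_0)=m,\quad H(u_0)\le H_*-2d,\quad\|\nabla u_0\|_2^2>K_*,\quad\|u_0\|_{H^1}+\|xu_0\|_2\le A,\tag{30}$$
for fixed $m,d,A>0$.

Let $Y(t)=\|xu(t)\|_2^2$ and $K(t)=\int_0^t\|\nabla u\|_2^2\,ds$. We use the energy and virial identities [dBD1, Proposition 4.5; dBD2, Proposition 3.2; MR, Lemma 5.1]. They state that $Y'=4\operatorname{Im}\int\bar u\,x\cdot\nabla u$ and
$$H(u(t))=H(u_0)+a\int_0^t\!\!\int G|u|^2+\mathfrak m_1(t),$$
$$Y'(t)=Y'(0)+8\sigma\int_0^t\big(nH(u)-s_c\|\nabla u\|_2^2\big)ds+\mathfrak m_2(t).$$
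Here $\mathfrak m_1,\mathfrak m_2$ are continuous local martingales. By the Cauchy–Schwarz inequality, $\langle\mathfrak m_1\rangle_t\le C\varepsilon^2K(t)$ and $\langle\mathfrak m_2\rangle_t\le C\varepsilon^2\int_0^tY$.

Choose $T_0$ such that $A^2+(4A^2+1)T_0-4n\sigma d\,T_0^2<0$. Let $\varepsilon^2\le\eta\le1$. By the exponential martingale inequality, with probability at least $1-2e^{-\eta^2/\varepsilon^2}$,
$$\mathfrak m_i(t)\le\eta+\frac\eta{2\varepsilon^2}\langle\mathfrak m_i\rangle_t\qquad(t<\tau^*,\ i=1,2).$$
Suppose that this holds and that $\tau^*>T_0+1$. On $[0,T_0+1]$, with constants independent of $\eta$ and $\varepsilon$,
$$H(u(t))\le H_*-2d+C\eta(1+K(t)),\qquad\mathfrak m_2(t)\le C\eta\Big(1+\int_0^tY\Big).\tag{31}$$

For small $\eta$, it follows that $Y'(t)\le C+C\int_0^tY-4\sigma s_cK(t)$. Gronwall's lemma bounds $Y$, so $Y'\le C-4\sigma s_cK$. Integrating over $[T_0,T_0+1]$ and using $Y\ge0$ gives $K(T_0)\le C$.

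Now fix $\eta$ so small that (31) gives $H(u)\le H_*-d$ and $\mathfrak m_2\le1$ on $[0,T_0]$. By continuity, $\|\nabla u\|_2^2>K_*$ on this interval. Hence $Y'(t)\le4A^2+1-8n\sigma d\,t$, and so $Y(T_0)<0$. This contradiction proves the claim with $T=T_0+1$. ∎

**Proof of Theorem B(2).** We steer a solution from $\mathcal K^+$ to $\mathcal K^-$ by a real potential. The use of a potential as a control follows [dBD2].

*The control.* The functions $Q_\lambda=\lambda^{n/2}Q(\lambda\,\cdot)$ have mass $M(Q)$, and $H(Q_\lambda)<H(Q)$ for $\lambda\ne1$. So $Q_{1/2}\in\mathcal K^+$ and $Q_2\in\mathcal K^-$.

Let $\chi_R$ be a smooth radial cutoff at a large radius $R$. Consider $c\chi_RQ_\lambda+(1-\chi_R)Q$ for these two values of $\lambda$, with $c$ near $1$ chosen to restore the mass. Since $\mathcal K^\pm$ are open, we obtain smooth positive radial functions $f_\pm\in\mathcal K^\pm$. They have mass $M(Q)$ and equal $Q$ outside a ball.

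Let $\vartheta$ increase smoothly from $0$ to $1$ on $[0,1]$ and be constant near the endpoints. Put $\rho=(1-\vartheta)f_+^2+\vartheta f_-^2$. The radial vector field
$$-\frac{x}{2\rho(t,x)}\int_0^1\partial_t\rho(t,sx)\,s^{n-1}ds$$
is smooth. It vanishes outside the ball because the two masses agree. So it equals $\nabla\psi$ for a smooth $\psi$ with $\psi=t$ outside the ball, and $\partial_t\rho+2\nabla\cdot(\rho\nabla\psi)=0$.

Set $v=\sqrt\rho\,e^{i\psi}$ and $\mathcal P=(i\partial_tv+\Delta v+N(v))/v$. The continuity equation says that $\mathcal P$ is real. It is smooth, and it vanishes outside the ball, where $v=e^{it}Q$. Also $v(0)=f_+$ and $v(1)=e^if_-$.

*The noise.* Let $\chi\in C_c^\infty$ equal $1$ on the ball. Let $(e_k)$ be the real trigonometric basis of a cube containing $\operatorname{supp}\chi$, with frequencies $\xi_k$. Put $\phi_k=\langle\xi_k\rangle^{-n-2}\chi e_k$. Then (H) and (M) hold. Since $\mathcal P$ is smooth,
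$$\mathcal P(t)=\sum_kc_k(t)\phi_k,\qquad C_0:=\sum_k\int_0^1c_k^2\,dt<\infty.$$

*The probability.* Take $u_0=f_+$. Let $\mathbb Q$ be the measure under which $b_k(t)=\beta_k(t)-\varepsilon^{-1}\int_0^{t\wedge1}c_k$ are Brownian motions. Then $\mathbb E_{\mathbb P}(d\mathbb Q/d\mathbb P)^2=e^{C_0/\varepsilon^2}$. On $[0,1]$, $u$ solves (1) with nonlinearity $N(u)-\mathcal Pu$ and noise driven by the $b_k$.

Fix a small $\delta>0$. Let $\tau$ be the first time at which $\|u-v\|_{\bar X(0,t)}=\delta$, capped at $1$. Up to $\tau$, the increments of the noise term in (3), now driven by the $b_k$, are $O(\varepsilon|I|^{1/2})$ in $L^p(\mathbb Q;H^1)$. Lemmas 1 and 2 give $\mathbb E_{\mathbb Q}\|u-v\|_{\bar X(0,\tau)}\le C\varepsilon$.

So, with $\mathbb Q$-probability tending to one, $u$ stays within $\delta$ of $v$ in $H^1$ on $[0,1]$. On that event $\|xu(1)\|_2$ is bounded, because $|(\sqrt Y)'|\le2\|\nabla u\|_2$. Hence $u(1)$ satisfies (30) with fixed $m,d,A$.

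Applying part (1) from time $1$ gives $\mathbb Q(\tau^*<\infty)\ge\frac12$ for small $\varepsilon$. By the Cauchy–Schwarz inequality,
$$\mathbb P(\tau^*<\infty)\ge\tfrac14\,e^{-C_0/\varepsilon^2}.\qquad∎$$
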